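\documentclass[11pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm,boxedminipage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}{Conjecture}
\newcommand\F{\mathbb{F}_2}
\newcommand\pivot{\wedge}
\newcommand\Rp{R_{\mathrm{piv}}}
\newcommand\Rv{R_{\mathrm{vm}}}
\newcommand\dia{\hfill{$\diamond$}}

\begin{document}
\title{Ramsey Numbers for Pivot-Minors Are Exponential}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The number of vertices needed to force a clique or an independent set of size~$k$ in a graph is exponential in~$k$.
Ascoli, Frederickson, Frederickson, McFarland and Post (2026) conjectured that polynomially many vertices suffice if the clique or independent set only has to appear as a pivot-minor.
We disprove this conjecture. The number of vertices needed, for which only a quadratic lower bound was known, lies between $\frac{k}{2e}2^{k/4}$ and $k2^{k-1}$.
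The same construction shows that:
\begin{itemize}
\item for $t\geq s$, the number of vertices needed to force an independent set of size~$s$ or a clique of size~$t$ as a pivot-minor is $t\cdot 2^{\Theta(s)}$;
\item for every proper pivot-minor-closed class~$\mathcal C$, subexponentially many vertices do not force a $k$-vertex pivot-minor that belongs to~$\mathcal C$.
\end{itemize}
\noindent
Our starting point is that pivoting cannot change a complete graph.
We extend this to graphs defined by inner products, on which a pivot changes the inner product but none of the vectors.
\end{abstract}

\section{Introduction}\label{s-intro}

A Ramsey-type theorem says that every large graph contains a large and very simple pattern.
How large the graph must be depends on the operations that may be used to reach the pattern.
If only vertex deletions are allowed, the answer is exponential in the size of the pattern.
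In this paper we ask how much is gained by also allowing edge pivots.
Pivots are the operations behind rank-width and linear rank-width, and on bipartite graphs they correspond to changes of basis in binary matroids~\cite{Ou05}.

\subsection*{Motivation}

Let $R(k)$ be the least~$n$ such that every $n$-vertex graph has a clique or an independent set of size~$k$.

\begin{theorem}[Erd\H{o}s~\cite{Er47}; Erd\H{o}s and Szekeres~\cite{ES35}]\label{t-classical}
For every $k\geq 3$, we have $2^{k/2}\leq R(k)\leq 4^k$.
\end{theorem}

\noindent
We need some terminology to state the analogues of $R(k)$ that we study.
For a vertex~$a$ of a graph~$G$, we obtain $G*a$ by complementing the subgraph induced by the neighbours of~$a$. This is a \emph{local complementation}.
For an edge~$ab$, the graph $G\pivot ab=G*a*b*a$ is obtained by \emph{pivoting}~$ab$.
The graphs that can be reached from~$G$ by local complementations and vertex deletions are its \emph{vertex-minors}.
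Those that can be reached by pivots and vertex deletions are its \emph{pivot-minors}.

Ascoli et al.~\cite{AFFMP26} defined $\Rv(k)$ as the least~$n$ such that every $n$-vertex graph has an edgeless vertex-minor on $k$ vertices.
For pivot-minors one must allow cliques as well, because all pivot-minors of a complete graph are complete.
Let $\Rp(s,t)$ be the least~$n$ such that every $n$-vertex graph has a pivot-minor that is edgeless on $s$ vertices or complete on $t$ vertices.
We write $\Rp(k)=\Rp(k,k)$. Note that $\Rp(k)\leq R(k)$.

\subsection*{Related Work}

The lower bound in Theorem~\ref{t-classical} comes from random graphs, and these fail badly once pivots are allowed.
Ascoli et al.~\cite{AFFMP26} proved that almost every $n$-vertex graph contains every graph on $\Omega(\sqrt n)$ vertices as a vertex-minor, and they proved a corresponding result for pivot-minors; see also Chao and Xu~\cite{CX26}.
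They showed that $\Omega(k^2)\leq \Rv(k)\leq 2^k-1$, gave an exponential upper bound for $\Rp(k)$, and made the following two conjectures.

\begin{conjecture}[Ascoli et al.~{\cite[Conjecture 1.5]{AFFMP26}}]\label{c-vm}
The number $\Rv(k)$ is bounded by a polynomial in~$k$.
\end{conjecture}

\begin{conjecture}[Ascoli et al.~{\cite[Conjecture 5.1]{AFFMP26}}]\label{c-piv}
The number $\Rp(k)$ is bounded by a polynomial in~$k$.
\end{conjecture}

\noindent
As $K_{k+1}$ has an edgeless vertex-minor on $k$ vertices, $\Rp(k+1)\geq \Rv(k)$.
So $\Rp(k)$ is at least quadratic, and we know of no earlier lower bound of higher order.

Further support for Conjecture~\ref{c-piv} comes from the next theorem.
A \emph{pure pair of size~$t$} consists of two disjoint sets, each of at least $t$ vertices, with either all edges or no edges between them.
A class of graphs is \emph{proper} if it does not contain all graphs.

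\begin{theorem}[Davies~\cite{Da25}]\label{t-davies}
For every proper pivot-minor-closed class~$\mathcal C$ there is an $\varepsilon>0$ such that every graph in~$\mathcal C$ on $n\geq 2$ vertices has a pure pair of size~$\varepsilon n$.
\end{theorem}

\noindent
It follows that such classes have the Erd\H{o}s--Hajnal property.
Hence, as pointed out in~\cite{AFFMP26}, Conjecture~\ref{c-piv} is true within each proper pivot-minor-closed class.

\subsection*{Our Focus and Results}

We disprove Conjecture~\ref{c-piv}. All our lower bounds follow from one construction.

\begin{theorem}\label{t-main}
Let $s\geq 4$, $t\geq 1$ and $n\geq 1$ be integers with
\[
n\leq \frac{t}{2e}\,2^{\frac s2-\frac{s^2}{4t}}.
\]
Then there is an $n$-vertex graph, no pivot-minor of which has an independent set of size~$s$, a clique of size~$t$ or a pure pair of size~$t$.
\end{theorem}

\noindent
Combining this with a short argument for the upper bound, we determine the order of the exponent whenever $t\geq s$.

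\begin{theorem}\label{t-ramsey}
For all integers $t\geq s\geq 4$,
\[
\frac{t}{2e}\,2^{\frac s4}\;\leq\;\frac{t}{2e}\,2^{\frac s2-\frac{s^2}{4t}}\;<\;\Rp(s,t)\;\leq\; t\,2^{s-1}.
\]
\end{theorem}

\begin{corollary}\label{c-false}
We have $\Rp(k)=2^{\Theta(k)}$. In particular, Conjecture~\ref{c-piv} is false.
\end{corollary}

\noindent
One might try to repair the conjecture by allowing more patterns, such as paths, bipartite graphs or circle graphs.
Our next result rules this out.
For a class~$\mathcal C$, let $R_{\mathcal C}(k)$ be the least~$n$ such that every $n$-vertex graph has a $k$-vertex pivot-minor in~$\mathcal C$. We set $R_{\mathcal C}(k)=\infty$ if there is no such~$n$.

\begin{theorem}\label{t-classes}
Let $\mathcal C$ be a proper pivot-minor-closed class.
If $\mathcal C$ contains all complete graphs and all edgeless graphs, then $R_{\mathcal C}(k)=2^{\Theta(k)}$.
Otherwise, $R_{\mathcal C}(k)=\infty$ for all sufficiently large~$k$.
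\end{theorem}

\noindent
Our approach is based on an idea of Dabrowski et al.~\cite{DDJKKOP21}.
They observed that a complete bag of a canonical split decomposition stays complete under every pivot, although a local complementation can turn it into a star.
They used this to find graphs that contain all trees as vertex-minors, but no trees other than caterpillars as pivot-minors.
We use an algebraic form of their observation.
A graph with adjacency matrix~$A$ is complete exactly when $A+I$ has rank~$1$ over the binary field~$\F$.
We replace complete graphs by graphs for which $A+I$ has rank at most~$r$, and we proceed as follows.

\bigskip
\noindent
\begin{boxedminipage}{.95\textwidth}
{\bf Step 1.} Represent the vertices by vectors in $\F^r$, with adjacency given by an inner product. Show that a pivot changes only the inner product.\\[3pt]
{\bf Step 2.} Choose vectors that give a graph with no large clique, independent set or pure pair for \emph{all} inner products at once.
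\end{boxedminipage}

\bigskip
\noindent
Both steps have predecessors.
That the rank of $A+I$ is unchanged by pivoting is known; see Brijder and Hoogeboom~\cite{BH10}.
Ramsey graphs were built from a fixed inner product and a set of vectors that meets every subspace of half the dimension in few points by Pudl\'ak and R\"odl~\cite{PR04}. Conlon and Ferber~\cite{CF21} used random sets of vectors in a similar way.
Our contribution is to put the two together: the condition on the vectors does not involve the inner product, so it survives any sequence of pivots.

As in~\cite{DDJKKOP21}, the obstruction disappears when local complementations are allowed.
Our graphs therefore do not refute Conjecture~\ref{c-vm}, and they separate the two relations very strongly.

\begin{theorem}\label{t-vm}
The graph in Theorem~\ref{t-main} can be chosen to have an edgeless vertex-minor on at least $n-s+1$ vertices.
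\end{theorem}

\noindent
Taking $s=t=\Theta(\log n)$, we obtain $n$-vertex graphs with an edgeless vertex-minor on $n-O(\log n)$ vertices, whose edgeless and complete pivot-minors all have $O(\log n)$ vertices.

We prove Theorem~\ref{t-main} in Section~\ref{s-main}, Theorems~\ref{t-ramsey} and~\ref{t-classes} in Section~\ref{s-ramsey}, and Theorem~\ref{t-vm} in Section~\ref{s-vm}.
Section~\ref{s-con} lists some open problems.

\section{Preliminaries}\label{s-pre}

Graphs are finite and simple. All vectors, matrices and ranks are over~$\F$.
We write $A_G(v,w)=1$ if $v$ and $w$ are adjacent in~$G$, and $A_G(v,w)=0$ otherwise.
We use the following standard description of a pivot.

\begin{lemma}[see Oum~\cite{Ou05}]\label{l-pivot}
Let $ab$ be an edge of~$G$ and let $G'=G\pivot ab$. Then $ab$ is an edge of~$G'$, and for all distinct $v,w\in V(G)\setminus\{a,b\}$:
\begin{itemize}
\item[(i)] $A_{G'}(a,v)=A_G(b,v)$ and $A_{G'}(b,v)=A_G(a,v)$;
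\item[(ii)] $A_{G'}(v,w)=A_G(v,w)+A_G(a,v)A_G(b,w)+A_G(b,v)A_G(a,w)$.
\end{itemize}
\end{lemma}

\noindent
Two graphs are \emph{pivot-equivalent} if a sequence of pivots turns one into the other.
By Lemma~\ref{l-pivot}, pivoting~$ab$ commutes with deleting any vertex other than $a$ and~$b$.
Hence the pivot-minors of~$G$ are exactly the induced subgraphs of the graphs pivot-equivalent to~$G$.

An \emph{inner product} on~$\F^r$ is a symmetric bilinear form~$\beta$ that is non-degenerate, that is, $\beta(x,y)=0$ for all~$y$ only if $x=0$.
If $E$ and $F$ are subspaces with $\beta(x,y)=0$ for all $x\in E$ and $y\in F$, then $\dim E+\dim F\leq r$.

Let $O_r$ be the set of vectors in~$\F^r$ with an odd number of non-zero coordinates.
This is an affine space of dimension $r-1$.
A \emph{$d$-flat} is an affine subspace of~$O_r$ of dimension~$d$.
For $0\leq d\leq r-1$, every subset of~$O_r$ whose affine span has dimension at most~$d$ lies in a $d$-flat.

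\begin{lemma}\label{l-flats}
Let $1\leq d\leq r-1$ and $c=r-1-d$. The number of $d$-flats is less than $2^{c(d+1)+2}$.
\end{lemma}

\begin{proof}
The number of $d$-dimensional linear subspaces of~$\F^{r-1}$ is
\[
\prod_{i=0}^{d-1}\frac{2^{r-1}-2^i}{2^d-2^i}\;\leq\; 2^{cd}\prod_{j=1}^{d}\frac{1}{1-2^{-j}}\;<\;2^{cd+2},
\]
where we use that $\prod_{j=1}^d(1-2^{-j})\geq \frac12\bigl(1-\sum_{j=2}^d2^{-j}\bigr)>\frac14$.
Each of these subspaces has $2^c$ translates.
\end{proof}

\section{The Proof of Theorem~\ref{t-main}}\label{s-main}

Let $V$ be a finite set, and let $u=(u_v)_{v\in V}$ be a family of vectors in~$O_r$, not necessarily distinct.
An inner product~$\beta$ on~$\F^r$ is \emph{admissible} for~$u$ if $\beta(u_v,u_v)=1$ for every $v\in V$.
In that case, $G(u,\beta)$ is the graph on~$V$ in which distinct vertices $v$ and~$w$ are adjacent if and only if $\beta(u_v,u_w)=1$.
Let
\[
\mathcal G(u)=\{G(u,\beta)\mid \beta \text{ is admissible for } u\}.
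\]
The standard dot product is admissible for every family~$u$, so $\mathcal G(u)$ is not empty.
If $r=1$, then $\mathcal G(u)$ consists of the complete graph on~$V$.

The proof has three parts:
\begin{enumerate}
\item the set $\mathcal G(u)$ is closed under pivoting;
\item in every graph of $\mathcal G(u)$, independent sets are small, while cliques and pure pairs force many vectors into one flat of about half the dimension; and
\item for a random family~$u$, no such flat receives many vectors.
\end{enumerate}

We begin with the first part, which carries out Step~1.

\begin{lemma}\label{l-closed}
If $G\in\mathcal G(u)$ and $ab\in E(G)$, then $G\pivot ab\in\mathcal G(u)$.
\end{lemma}

\begin{proof}
Let $G=G(u,\beta)$. Define linear functions $f(x)=\beta(u_a,x)$ and $g(x)=\beta(u_b,x)$.
As $\beta$ is admissible and $ab$ is an edge,
\begin{equation}\label{e-ones}
f(u_a)=f(u_b)=g(u_a)=g(u_b)=1.
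\end{equation}
Let
\[
\beta'(x,y)=\beta(x,y)+f(x)g(y)+g(x)f(y).
\]
We prove two claims, which together imply the lemma.

\begin{enumerate}
\item[(1)] The form $\beta'$ is an admissible inner product.

It is symmetric and bilinear, and $\beta'(x,x)=\beta(x,x)$ for every~$x$.
Suppose that $\beta'(x,y)=0$ for all~$y$.
We have $\beta'(x,y)=\beta\bigl(x+f(x)u_b+g(x)u_a,\,y\bigr)$, and $\beta$ is non-degenerate. Hence
\[
x=f(x)u_b+g(x)u_a.
\]
Applying $f$ and using~\eqref{e-ones} gives $f(x)=f(x)+g(x)$, so $g(x)=0$.
Applying $g$ gives $f(x)=0$ in the same way. Thus $x=0$.\dia

\item[(2)] We have $G(u,\beta')=G\pivot ab$.

For $v\notin\{a,b\}$, we have $f(u_v)=A_G(a,v)$ and $g(u_v)=A_G(b,v)$.
So, for distinct $v,w\notin\{a,b\}$, the value $\beta'(u_v,u_w)$ is the right-hand side of Lemma~\ref{l-pivot}(ii).
By~\eqref{e-ones}, for every~$y$,
\[
\beta'(u_a,y)=f(y)+g(y)+f(y)=g(y)
\quad\text{and, similarly,}\quad
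\beta'(u_b,y)=f(y).
\]
This agrees with Lemma~\ref{l-pivot}(i). It also gives $\beta'(u_a,u_b)=g(u_b)=1$, so $ab$ remains an edge.\dia
\end{enumerate}
\end{proof}

We say that $u$ is \emph{$t$-spread} if, for every $\lfloor (r-1)/2\rfloor$-flat~$\Phi$, fewer than $t$ elements $v\in V$ satisfy $u_v\in\Phi$.
This condition does not refer to any inner product.

\begin{lemma}\label{l-small}
Let $u$ be $t$-spread and let $G\in\mathcal G(u)$.
Then $G$ has no independent set of size $r+1$, no clique of size~$t$ and no pure pair of size~$t$.
\end{lemma}

\begin{proof}
Let $G=G(u,\beta)$, and let $I$ be an independent set of~$G$.
For $v,w\in I$, we have $\beta(u_v,u_w)=1$ if and only if $v=w$.
Hence the vectors $u_v$ with $v\in I$ are linearly independent, and so $|I|\leq r$.

For contradiction, suppose that $G$ has a clique or a pure pair of size~$t$.
Then there are sets $X,Y\subseteq V$ with $|X|,|Y|\geq t$ such that $\beta(u_x,u_y)$ takes the same value for all $x\in X$ and $y\in Y$.
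For a pure pair, these are its two sets.
For a clique, we let both $X$ and $Y$ be the clique, and use that $\beta(u_x,u_x)=1$.

Let $E_X$ be the linear span of $\{u_x+u_{x'}\mid x,x'\in X\}$, and define $E_Y$ likewise.
Their dimensions are those of the affine spans of $\{u_x\mid x\in X\}$ and $\{u_y\mid y\in Y\}$, respectively.
Let $F$ be the linear span of $\{u_y\mid y\in Y\}$.
Every vector of~$E_Y$ has an even number of non-zero coordinates, whereas each $u_y$ has an odd number. Hence $\dim F=\dim E_Y+1$.

For all $x,x'\in X$ and $y\in Y$, we have $\beta(u_x+u_{x'},u_y)=0$.
So $E_X$ is orthogonal to~$F$, which gives
\[
\dim E_X+\dim E_Y+1\leq r.
\]
Therefore one of $E_X$ and $E_Y$ has dimension at most $\lfloor (r-1)/2\rfloor$.
This means that the vectors of $X$ or those of~$Y$ all lie in one $\lfloor (r-1)/2\rfloor$-flat, contradicting that $u$ is $t$-spread.
\end{proof}

It remains to find large $t$-spread families.

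\begin{lemma}\label{l-random}
Let $s$, $t$ and $n$ be as in Theorem~\ref{t-main}, and let $r=s-1$.
Then there is a $t$-spread family of $n$ vectors in~$O_r$.
\end{lemma}

\begin{proof}
Let $d=\lfloor (r-1)/2\rfloor=\lfloor s/2\rfloor-1$ and $c=r-1-d=\lceil s/2\rceil-1$.
As $s\geq 4$, we have $d\geq 1$ and
\[
c(d+1)+2=\lceil s/2\rceil\lfloor s/2\rfloor-\lfloor s/2\rfloor+2\leq s^2/4.
\]
By Lemma~\ref{l-flats}, there are fewer than $2^{s^2/4}$ $d$-flats.

Choose $n$ vectors from~$O_r$ independently and uniformly at random.
Each of them lies in a given $d$-flat with probability $2^{-c}\leq 2^{1-s/2}$.
So the probability that this flat receives at least $t$ of the vectors is at most
\[
\binom nt 2^{-ct}\;\leq\;\Bigl(\frac{2en}{t\,2^{s/2}}\Bigr)^{t}\;\leq\;2^{-s^2/4},
\]
where the last inequality is the assumption on~$n$.
By the union bound, with positive probability no $d$-flat receives $t$ vectors.
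\end{proof}

We can now combine the three parts.

\medskip
\noindent
{\bf Theorem~\ref{t-main} (restated).}
{\it Let $s\geq 4$, $t\geq 1$ and $n\geq 1$ be integers with $n\leq \frac{t}{2e}2^{s/2-s^2/(4t)}$.
Then there is an $n$-vertex graph, no pivot-minor of which has an independent set of size~$s$, a clique of size~$t$ or a pure pair of size~$t$.}

\begin{proof}
Let $r=s-1$. By Lemma~\ref{l-random}, there is a $t$-spread family~$u$ of $n$ vectors in~$O_r$.
Let $G=G(u,\beta)$, where $\beta$ is the standard dot product.
By Lemma~\ref{l-closed}, every graph pivot-equivalent to~$G$ belongs to $\mathcal G(u)$.
By Lemma~\ref{l-small}, none of these graphs has an independent set of size~$s$, a clique of size~$t$ or a pure pair of size~$t$.
The same then holds for their induced subgraphs, which are the pivot-minors of~$G$.
\end{proof}

\section{The Proofs of Theorems~\ref{t-ramsey} and~\ref{t-classes}}\label{s-ramsey}

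We first prove the upper bound.
The idea of grouping vertices by their neighbourhood in a largest independent set is taken from the upper bound of Ascoli et al.~\cite{AFFMP26}; the pivot that we use also appears in~\cite{DDJKKOP23}.
We include the argument to keep the paper self-contained and to make the dependence on $s$ and~$t$ explicit.

\begin{lemma}\label{l-upper}
For all integers $s,t\geq 2$, we have $\Rp(s,t)\leq (t-1)(2^{s-1}-1)+s$.
\end{lemma}

\begin{proof}
Let $G$ be a graph, no pivot-minor of which has an independent set of size~$s$ or a clique of size~$t$.
We may assume that $G$ has an independent set~$I$ that is largest among the independent sets of all graphs pivot-equivalent to~$G$. Then $|I|\leq s-1$.
For $S\subseteq I$, let $V_S$ be the set of vertices outside~$I$ whose neighbourhood in~$I$ is~$S$.
By the choice of~$I$, the set $V_\emptyset$ is empty.

Suppose that $V_S\neq\emptyset$. Choose $a\in S$ and $b\in V_S$, and let $G'=G\pivot ab$.
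As $a$ has no neighbour in~$I$, Lemma~\ref{l-pivot}(ii) shows that $I\setminus\{a\}$ is independent in~$G'$.
It also shows that, for $v\in V_S\setminus\{b\}$ and $w\in I\setminus\{a\}$,
\[
A_{G'}(v,w)=A_G(v,w)+A_G(b,w)=0.
\]
Hence two vertices of $V_S\setminus\{b\}$ that are non-adjacent in~$G'$ would form, together with $I\setminus\{a\}$, an independent set of size $|I|+1$.
So $V_S\setminus\{b\}$ is a clique of~$G'$.
By Lemma~\ref{l-pivot}(i), $b$ is adjacent in~$G'$ to all other vertices of~$V_S$.
Thus $V_S$ is a clique of~$G'$, and so $|V_S|\leq t-1$.

Summing over all non-empty $S\subseteq I$, we find that $G$ has at most $(t-1)(2^{s-1}-1)+s-1$ vertices.
\end{proof}

\noindent
{\bf Theorem~\ref{t-ramsey} (restated).}
{\it For all integers $t\geq s\geq 4$,
$\frac{t}{2e}2^{s/4}\leq\frac{t}{2e}2^{s/2-s^2/(4t)}<\Rp(s,t)\leq t\,2^{s-1}$.}

\begin{proof}
The first inequality holds because $s^2/(4t)\leq s/4$.
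By Theorem~\ref{t-main}, no positive integer $n\leq\frac{t}{2e}2^{s/2-s^2/(4t)}$ has the property that defines $\Rp(s,t)$. This gives the second inequality.
Finally, as $s\leq t$, Lemma~\ref{l-upper} gives $\Rp(s,t)\leq (t-1)2^{s-1}+1\leq t\,2^{s-1}$.
\end{proof}

\noindent
Corollary~\ref{c-false} is the case $s=t=k$. We now use the part of Theorem~\ref{t-main} that concerns pure pairs.

\medskip
\noindent
{\bf Theorem~\ref{t-classes} (restated).}
{\it Let $\mathcal C$ be a proper pivot-minor-closed class.
If $\mathcal C$ contains all complete graphs and all edgeless graphs, then $R_{\mathcal C}(k)=2^{\Theta(k)}$.
Otherwise, $R_{\mathcal C}(k)=\infty$ for all sufficiently large~$k$.}

\begin{proof}
We distinguish two cases.

\medskip
\noindent
{\bf Case 1.} Some complete or edgeless graph, say on $j$ vertices, is not in~$\mathcal C$.\\
First assume that this graph is~$K_j$. For every $k\geq j$, the graph $K_k$ is not in~$\mathcal C$, and it is the only possible $k$-vertex pivot-minor of a complete graph.
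Hence $R_{\mathcal C}(k)=\infty$. The same argument applies to edgeless graphs.

\medskip
\noindent
{\bf Case 2.} All complete graphs and all edgeless graphs are in~$\mathcal C$.\\
For $k\geq 4$, Theorem~\ref{t-ramsey} gives $R_{\mathcal C}(k)\leq\Rp(k)\leq k2^{k-1}$.
For the lower bound, let $\varepsilon$ be given by Theorem~\ref{t-davies}, and let $k\geq 2$ be large enough that $\ell=\lfloor\varepsilon k\rfloor\geq 4$.
Every $k$-vertex graph in~$\mathcal C$ has a pure pair of size~$\ell$.
By Theorem~\ref{t-main} with $s=t=\ell$, for every positive integer $n\leq\frac{\ell}{2e}2^{\ell/4}$ there is an $n$-vertex graph, no pivot-minor of which has such a pair.
Hence $R_{\mathcal C}(k)>\frac{\ell}{2e}2^{\ell/4}=2^{\Omega(k)}$.
\end{proof}

\section{The Proof of Theorem~\ref{t-vm}}\label{s-vm}

We use the standard fact that symmetric Gaussian elimination can be carried out by taking vertex-minors.

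\begin{lemma}\label{l-elim}
Let $G$ be an $n$-vertex graph, and let $B$ be a matrix that agrees with~$A_G$ off the diagonal.
If $B$ has rank~$\rho$, then $G$ has an edgeless vertex-minor on at least $n-\rho$ vertices.
\end{lemma}

\begin{proof}
We use induction on~$\rho$. If $\rho=0$, then $G$ is edgeless. So assume that $\rho\geq 1$.

First suppose that $B(a,a)=1$ for some vertex~$a$.
The Schur complement of this entry has rank $\rho-1$. Its entries are $B(v,w)+B(a,v)B(a,w)$, so off the diagonal it agrees with the adjacency matrix of $(G*a)-a$.

Now suppose that the diagonal of~$B$ is zero. As $B\neq 0$, the graph $G$ has an edge~$ab$.
The principal submatrix of~$B$ on $\{a,b\}$ is non-singular, and its Schur complement has rank $\rho-2$.
By Lemma~\ref{l-pivot}(ii), this Schur complement agrees off the diagonal with the adjacency matrix of $(G\pivot ab)-\{a,b\}$.

In both cases the number of vertices and the rank decrease by the same amount, so we can apply the induction hypothesis.
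\end{proof}

\noindent
{\bf Theorem~\ref{t-vm} (restated).}
{\it The graph in Theorem~\ref{t-main} can be chosen to have an edgeless vertex-minor on at least $n-s+1$ vertices.}

\begin{proof}
Let $G=G(u,\beta)$ be the graph constructed in the proof of Theorem~\ref{t-main}.
The matrix with entries $\beta(u_v,u_w)$ equals $A_G+I$ and has rank at most $r=s-1$.
The result follows from Lemma~\ref{l-elim}.
\end{proof}

\section{Concluding Remarks}\label{s-con}

We have shown that $\Rp(k)$ is exponential in~$k$, and that enlarging the set of allowed patterns to any proper pivot-minor-closed class does not change this.
We did not determine the base of the exponential: our bounds leave it between $2^{1/4}$ and~$2$.
When $t/s$ tends to infinity, Theorem~\ref{t-ramsey} places $\Rp(s,t)/t$ between $2^{s/2-o(s)}$ and $2^{s-1}$. It would be interesting to know which of these is closer to the truth.

For $s>t\geq 4$ we obtain only a lower bound.
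A pivot in a disjoint union affects just one of its parts.
So, by taking $\lfloor (s-1)/(t-1)\rfloor$ disjoint copies of the graph that Theorem~\ref{t-main} provides for the pair $(t,t)$, we find that $\Rp(s,t)\geq s\cdot 2^{\Omega(t)}$.
The same graph shows that a graph with no pivot-minor isomorphic to~$K_t$ can have chromatic number $2^{\Omega(t)}$.
We ask whether the chromatic number of such a graph is always $2^{O(t)}$.
A positive answer would give $\Rp(s,t)=\max\{s,t\}\cdot 2^{\Theta(\min\{s,t\})}$ for all $s$ and~$t$.

Finally, Conjecture~\ref{c-vm} remains open.
Theorem~\ref{t-vm} shows that our graphs are far from being counterexamples to it, and Corollary~\ref{c-false} shows that a proof of it cannot use pivots alone.

\end{document}
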